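\documentclass[11pt]{amsart}

\usepackage[textwidth=16cm, textheight=23cm, marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tp}{top}
\newcommand{\HG}[2]{\Hilb^{Gor}_{#1}(\A^{#2})}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{setting}[lem]{Setting}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the non-reducedness of the Gorenstein locus}
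\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oszer's theorem that the Gorenstein locus of the Hilbert scheme of points is non-reduced. It applies to $m\geq 26$ points on $\A^n$ with $n\geq 12$, in every characteristic. The argument rests on Nakayama's lemma and linear algebra with forms of degree at most four. It needs neither obstruction theory nor computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Hilb_m(\A^n)$ be the Hilbert scheme of $m$ points on $\A^n$, and let $\HG{m}{n}$ be its open subscheme of Gorenstein subschemes. In characteristic zero, this locus is irreducible for $m\leq 13$, see \cite{CJN}. For $n\geq 6$, $n\neq 7$, the algebras with Hilbert function $(1,n,n,1)$ give a non-smoothable component, see \cite{IE}, \cite[Lemma~6.21]{IK} and \cite[Theorem~1]{Szafarczyk}. The scheme structure of the locus is also of interest, because it governs the singularities of cactus schemes \cite{BK}.

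Oszer \cite[Theorem~1.1]{Oszer} showed that $\HG{2n+2}{n}$ is non-reduced for $n=12$ and for $n\geq 14$, when the characteristic does not divide $2n+2$. The purpose of this article is to give an elementary proof of his theorem, in the following slightly more general form.

\begin{thm}[Corollary~\ref{main}]\label{main-intro}
Over an algebraically closed field of any characteristic, $\HG{m}{n}$ is non-reduced for all $n\geq 12$ and $m\geq 26$. In particular, $\HG{2n+2}{n}$ is non-reduced for all $n\geq 12$.
\end{thm}

We use the points found by Oszer: the apolar algebras of sums $F+G$ of two cubics in disjoint sets of variables. These are connected sums in the sense of \cite{AAM}.

\subsection{Earlier results on non-reducedness}
Jelisiejew used the Bia{\l}ynicki-Birula decomposition to prove that the Hilbert scheme of points is non-reduced \cite{JelPath}, and even has generically non-reduced components \cite{JelGen}. Szachniewicz found non-reduced points on $\Hilb_{13}(\A^6)$ by means of his Hedgehog point theorem \cite[Theorem~3.1]{Szachniewicz}. That theorem concerns the \emph{negative spike} of a homogeneous ideal $I$, which parametrises, up to translation, the ideals whose ideal of top-degree forms is $I$. If the spike is finite and non-reduced, and there are no tangent vectors of positive degree, then $[I]$ is a non-reduced point.

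Oszer applies this principle to connected sums. He determines the scheme structure of their spikes, using a Bia{\l}ynicki-Birula decomposition for deformation functors, Buchweitz's braid of cotangent modules, and deformations of pointed schemes and of their unions. The existence of suitable summands is taken from \cite{IK, Szafarczyk}, where it is checked by computer for small numbers of variables.

We follow the same principle, but compute only the closed points of the spike and the dimension of one graded piece of the tangent space. This is enough for Theorem~\ref{main-intro}. It does not recover the finer description of the spike in \cite{Oszer}, or the results there on forms of higher degree.

\subsection{Overview of the argument}
In Section~\ref{sec-filtered} we derive a variant of the Hedgehog point theorem from Nakayama's lemma. It has no hypothesis on positive tangent vectors or on the characteristic. In Section~\ref{sec-sum} we apply it to $I=\Ann(F+G)$, for suitable cubics $F$ and $G$ in $n$ variables altogether. The tangent space in degree $-1$ has dimension $2n$, while the only ideals with top-degree forms $I$ are the translates of $I$, which depend on $n$ parameters. In Section~\ref{sec-app} we check by hand that one cubic in six variables is suitable, and deduce Theorem~\ref{main-intro}.

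\section{Preliminaries}

We work over an algebraically closed field $\kk$. Let $S=\kk[z_1,\ldots,z_n]$, with the standard grading.

\subsection{Tangent spaces and charts}\label{sec-charts}
We recall standard facts, see \cite[Chapter~18]{MS} and \cite{GLS}. Let $I\subset S$ be a homogeneous ideal of colength $m$. The tangent space to $\Hilb_m(\A^n)$ at $[I]$ is the graded $S$-module
\[
T(I)=\Hom_S(I,S/I),
\]
where $\varphi$ corresponds to the first-order deformation with equations $h+\varepsilon\varphi(h)$, $h\in I$. For $\xi\in\kk^n$, let $\tau_\xi$ be the automorphism $h(z)\mapsto h(z+\xi)$ of $S$. The ideals $\tau_\xi I$ are the \emph{translates} of $I$. The differential of $\xi\mapsto[\tau_\xi I]$ at the origin sends $\xi$ to $\partial_\xi=\sum\xi_i\partial_i\in T(I)_{-1}$, where $\partial_i=\partial/\partial z_i$.

Choose a set $\mathcal B$ of monomials forming a basis of $S/I$. The ideals $J$ for which $\mathcal B$ is a basis of $S/J$ form an affine open neighbourhood $\cU=\Spec R$ of $[I]$, of finite type over $\kk$. The algebra $R$ is generated by the coefficients $e_{\mu\nu}$ in the relations
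\begin{equation}\label{eq-chart}
\mu-\sum_{\nu\in\mathcal B}e_{\mu\nu}(J)\,\nu\in J,\qquad \mu\text{ a monomial}.
\end{equation}
Rescaling the variables gives $R$ a $\Z$-grading with $\deg e_{\mu\nu}=\deg\mu-\deg\nu$. The maximal ideal $\m$ of $[I]$ is generated by the homogeneous elements $e_{\mu\nu}-e_{\mu\nu}(I)$, and $(\m/\m^2)_d$ is dual to $T(I)_{-d}$.

\subsection{Apolar algebras}
The ring $S$ acts on $P=\bigoplus_d S_d^*$ by \emph{contraction}, $(g\circ F)(h)=F(gh)$. We write the basis of $P$ dual to the monomials of $S$ as monomials in the corresponding capital letters. A cubic $F\in P_3$ is \emph{concise} if $I_F=\Ann(F)$ contains no non-zero linear form. In that case the apolar algebra $S/I_F$ is Gorenstein with Hilbert function $(1,n,n,1)$. Its socle is its part of degree $3$, and $g\mapsto g\circ F$ is an isomorphism of $S$-modules $S/I_F\to(S/I_F)^*$, see \cite[Chapter~21]{Eisenbud}.

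The next lemma is well known, compare \cite[Section~2.4]{Szafarczyk}. We write $I_2^2\subset S_4$ for the span of the products of two quadrics in $I$.

\begin{lem}\label{duality}
Let $F$ be a concise cubic and $I=I_F$. For $\varphi\in T(I)_{-1}$, define a quartic $\Phi\in P_4$ by $\Phi(h)=F(\varphi(h))$ for $h\in S_4=I_4$. Then $\varphi\mapsto\Phi$ is an isomorphism $T(I)_{-1}\to(S_4/I_2^2)^*$, and
\begin{equation}\label{eq-duality}
q\circ\Phi=\varphi(q)\circ F\qquad\text{for all }q\in I_2.
\end{equation}
\end{lem}

\begin{proof}
Since $S/I\cong(S/I)^*$, composing with $F$ identifies $T(I)=\Hom_{S/I}(I/I^2,S/I)$ with $(I/I^2)^*$. The homomorphisms of degree $-1$ correspond to the functionals on $(I/I^2)_4=S_4/I_2^2$. For $p\in S_2$ we have $\Phi(pq)=F(p\,\varphi(q))$, which is \eqref{eq-duality}.
\end{proof}

\section{Filtered deformations and nilpotents}\label{sec-filtered}

In this section we prove our variant of \cite[Theorem~3.1]{Szachniewicz}. The nilpotents come from the following lemma.

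\begin{lem}\label{nakayama}
Let $R$ be a finitely generated $\Z$-graded $\kk$-algebra, and let $\m$ be a homogeneous ideal with $R/\m=\kk$. Let $\mathfrak a$ be the ideal generated by the homogeneous elements of $\m$ of degree $\leq 0$. If $\m$ is the only maximal ideal containing $\mathfrak a$, then every homogeneous element of positive degree is nilpotent in $R_\m$.
\end{lem}

\begin{proof}
The algebra $R/\mathfrak a$ is finite-dimensional, so there is $N$ such that $R_d\subset\mathfrak a$ for all $d\geq N$. Let $\mathfrak b$ be the ideal generated by these $R_d$. An element of such an $R_d$ is a sum of products $gh$ of homogeneous elements with $g\in\m$ and $\deg g\leq 0$, and therefore $\deg h\geq N$. Thus $\mathfrak b=\m\mathfrak b$, and $\mathfrak bR_\m=0$ by Nakayama's lemma. Every homogeneous element of positive degree has a power in $\mathfrak b$.
\end{proof}

\begin{defi}
For an ideal $J\subset S$, let $\tp(J)$ be the ideal spanned by the top-degree forms of the elements of $J$. We call $J$ a \emph{filtered deformation} of $I$ if $\tp(J)=I$.
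\end{defi}

A monomial basis of $S/\tp(J)$ is also a basis of $S/J$, so the two ideals have the same colength. Translating $J$ does not change $\tp(J)$.

\begin{prop}\label{criterion}
Let $I\subset S$ be a homogeneous ideal of colength $m$. Assume that
\begin{enumerate}
\item $\partial_1,\ldots,\partial_n$ are linearly independent in $T(I)_{-1}$, and $\dim T(I)_{-1}>n$;
\item every filtered deformation of $I$ is a translate of $I$.
\end{enumerate}
Then $\Hilb_m(\A^n)$ is non-reduced at $[I]$.
\end{prop}

\begin{proof}
We use the chart $\cU=\Spec R$ of Section~\ref{sec-charts} and cut out a slice transversal to the translations. By (1), there are $s_1,\ldots,s_n\in R_1$ with $ds_i(\partial_j)=\delta_{ij}$ at $[I]$. Put
\[
R'=R/(s_1,\ldots,s_n),\qquad \m'=\m R',\qquad \cU'=\Spec R'.
\]
All translates of $I$ lie in $\cU$. For a form $h$, the polynomial $h(z+\xi)$ is homogeneous in $(z,\xi)$, so the orbit map induces a graded homomorphism $R\to\kk[\xi]$. Hence $s_i(\tau_\xi I)$ is a linear form in $\xi$, and it equals $\xi_i$ by the choice of $s_i$. In particular, $I$ is the only translate of $I$ in $\cU'$.

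Let $\mathfrak a\subset R'$ be as in Lemma~\ref{nakayama}, and let $[J]\in\cU'$ be a closed point of $V(\mathfrak a)$. Then $e_{\mu\nu}(J)=e_{\mu\nu}(I)$ whenever $\deg\nu\geq\deg\mu$. So each relation \eqref{eq-chart} for $J$ agrees with that for $I$ up to terms of degree less than $\deg\mu$. The relations for $I$ span $I$, whence $I\subset\tp(J)$. The colengths agree, so $I=\tp(J)$. By (2), $J$ is a translate of $I$, and therefore $J=I$.

Lemma~\ref{nakayama} now shows that every element of $R'_1$ is nilpotent in $R'_{\m'}$. Some such element is non-zero in $R'_{\m'}$, because $(\m'/\m'^2)_1$ has dimension $\dim T(I)_{-1}-n>0$. Thus $\cU'$ is non-reduced at $[I]$.

Let $\mathcal W\subset\A^n\times\Hilb_m(\A^n)$ be the scheme-theoretic preimage of $\cU'$ under $(\xi,J)\mapsto\tau_\xi J$. The map $(\xi,J)\mapsto(\xi,\tau_\xi J)$ identifies $\mathcal W$ with $\A^n\times\cU'$, so $\mathcal W$ is non-reduced at $(0,[I])$. Near this point $\mathcal W$ is defined by the $n$ equations $s_i(\tau_\xi J)=0$, whose Jacobian matrix with respect to $\xi$ at $(0,[I])$ is the identity. The projection $\mathcal W\to\Hilb_m(\A^n)$ is therefore \'etale at $(0,[I])$, and the Hilbert scheme is non-reduced at $[I]$.
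\end{proof}

\section{Connected sum of two cubics}\label{sec-sum}

In this section we verify the two hypotheses of Proposition~\ref{criterion} for a sum of cubics. The first is Lemma~\ref{tangent} and the second is Lemma~\ref{rigid}.

\begin{defi}
A concise cubic $F$ is \emph{admissible} if $I_F$ is generated by quadrics and the partial derivatives form a basis of $T(I_F)_{<0}$.
\end{defi}

The condition that the partial derivatives span $T(I_F)_{<0}$ is that of having \emph{trivial negative tangents} \cite{JelElem}. An admissible cubic has at least two variables, since $\Ann(Z^3)=(z^4)$.

\begin{setting}\label{setting}
Let $S_x=\kk[x_1,\ldots,x_{n_1}]$, $S_y=\kk[y_1,\ldots,y_{n_2}]$, $S=S_x\otimes S_y$ and $n=n_1+n_2$. Let $F$ and $G$ be admissible cubics in the variables $X_i$ and $Y_j$ respectively, with annihilators $I_F\subset S_x$ and $I_G\subset S_y$. Put $I=\Ann(F+G)\subset S$.
\end{setting}

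Each $x_i$ annihilates $G$ and each $y_j$ annihilates $F$. It follows that $F+G$ is concise, that $I\cap S_x=I_F$ and $I\cap S_y=I_G$, and that
\begin{equation}\label{eq-I2}
I_2=(I_F)_2\oplus\langle x_iy_j\rangle_{i,j}\oplus(I_G)_2.
\end{equation}

\begin{lem}\label{tangent}
The space $T(I)_{-1}$ has dimension $2n$, and the $n$ partial derivatives are linearly independent in it. After adding a suitable $\partial_\xi$, any $\varphi\in T(I)_{-1}$ satisfies
\begin{equation}\label{eq-normal}
\varphi\big((I_F)_2\big)=\varphi\big((I_G)_2\big)=0,\qquad \varphi(x_iy_j)=\beta_jx_i+\alpha_iy_j
\end{equation}
for some scalars $\alpha_i,\beta_j$.
\end{lem}

\begin{proof}
The values of the partial derivatives on the products $x_iy_j$ show that they are independent. By \eqref{eq-I2}, the space $I_2^2$ is bigraded. Since $I_F$ and $I_G$ are generated by quadrics, its pieces of bidegrees $(4,0),(3,1),\ldots,(0,4)$ are
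\[
(I_F)_2^2,\quad (I_F)_3\otimes(S_y)_1,\quad (S_x)_2\otimes(S_y)_2,\quad (S_x)_1\otimes(I_G)_3,\quad (I_G)_2^2.
\]
Here $(I_F)_3=\ker F$ and $(I_G)_3=\ker G$. So the quartics vanishing on $I_2^2$ are exactly the sums
\[
\Phi=\Phi_x+F\otimes\sum_j\beta_jY_j+\sum_i\alpha_iX_i\otimes G+\Phi_y,
\]
where $\Phi_x$ and $\Phi_y$ correspond under Lemma~\ref{duality} to elements of $T(I_F)_{-1}$ and $T(I_G)_{-1}$. By the same lemma, $\dim T(I)_{-1}=n_1+n_2+n_1+n_2=2n$.

For $\partial/\partial x_i\in T(I)_{-1}$ we have $\Phi_y=0$, and $\Phi_x$ corresponds to $\partial/\partial x_i\in T(I_F)_{-1}$. The symmetric statement holds for $\partial/\partial y_j$. As $F$ and $G$ are admissible, adding a suitable $\partial_\xi$ to $\varphi$ makes $\Phi_x=\Phi_y=0$. Then $(I_F)_2$ and $(I_G)_2$ annihilate $\Phi$, and
\[
x_iy_j\circ\Phi=(\beta_jx_i+\alpha_iy_j)\circ(F+G).
\]
Since $F+G$ is concise, \eqref{eq-duality} gives \eqref{eq-normal}.
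\end{proof}

\begin{lem}\label{rigid}
Every filtered deformation $J$ of $I$ is a translate of $I$.
\end{lem}

\begin{proof}
For $h\in I_d$, choose an element $h+h'+(\text{lower terms})$ of $J$ with $h'\in S_{d-1}$. Two choices differ by an element of $J$ of degree at most $d-1$, so $h'$ is well defined modulo $\tp(J)=I$. Thus $\varphi(h)=h'$ defines an element $\varphi\in T(I)_{-1}$. Replacing $J$ by $\tau_\xi J$ adds $\partial_\xi$ to $\varphi$, so we may assume that \eqref{eq-normal} holds. We show that then $J=I$.

For every $q\in I_2$ there is a unique scalar $\gamma(q)$ such that $q+\varphi(q)+\gamma(q)\in J$. Suppose that $\sum h_kq_k=0$, where $q_k\in(I_F)_2$ and the $h_k\in S_x$ are forms of the same degree. Then
\[
\sum h_k\gamma(q_k)=\sum h_k\big(q_k+\gamma(q_k)\big)
\]
is a form in $J\cap S_x$, so it lies in $I\cap S_x=I_F$. Hence the restriction of $\gamma$ to $(I_F)_2$ extends to an element of $T(I_F)_{-2}$. This space is zero, so $I_F\subset J$. Likewise $I_G\subset J$. In particular, all the variables are nilpotent in $S/J$.

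It follows that elements of $J$ have no constant term, so $x_iy_j+\beta_jx_i+\alpha_iy_j\in J$. Since $n_1\geq2$, there is a non-zero linear form $\ell=\sum\lambda_ix_i$ with $\sum\lambda_i\alpha_i=0$. Then $\ell\,(y_j+\beta_j)\in J$, while $\ell\notin J$ because $I_1=0$. So $y_j+\beta_j$ is not invertible in $S/J$, which means that $\beta_j=0$. Likewise $\alpha_i=0$.

We have shown that $J$ contains the homogeneous ideal $K$ generated by $I_F$, $I_G$ and the $x_iy_j$. The local algebra
\[
S/K=\kk\oplus(S_x/I_F)_{>0}\oplus(S_y/I_G)_{>0}
\]
has length $2n+3$, and its socle is its part of degree $3$. As $J$ has colength $2n+2$, the ideal $J/K$ is one-dimensional, so it lies in the socle. Therefore $J$ is homogeneous, and $J=\tp(J)=I$.
\end{proof}

\begin{thm}\label{sum}
In Setting~\ref{setting}, the scheme $\HG{2n+2}{n}$ is non-reduced at $[\Ann(F+G)]$.
\end{thm}

\begin{proof}
Lemmas~\ref{tangent} and~\ref{rigid} give the hypotheses of Proposition~\ref{criterion}.
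\end{proof}

\begin{remark}
The very general cubics of \cite{Oszer} are concise, have annihilators generated by quadrics, and have trivial negative tangents. In characteristic different from $2$ they are admissible. Indeed, if $\partial_\xi$ vanishes on $(I_F)_2$, then $2q(\xi)=(\partial_\xi q)(\xi)=0$ for all $q\in(I_F)_2$, and so $\xi=0$. Thus Theorem~\ref{sum} applies to all the points used for \cite[Theorem~1.1]{Oszer}.
\end{remark}

\section{Application to the Gorenstein locus}\label{sec-app}

It remains to find one admissible cubic in six variables. We use the five monomials of the cubic in \cite[Example~1.1]{Szachniewicz}, see also \cite{JelVSP}, with a parameter that lets us treat all characteristics at once. As in \cite{Szafarczyk}, the verification consists in rewriting monomials modulo the square of the ideal.

\begin{prop}\label{example}
For $t\in\kk\setminus\{0,1\}$, the cubic
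\[
F=ABC+t\,(AU^2+BV^2+CW^2+UVW)
\]
is admissible.
\end{prop}

\begin{proof}
Let $S=\kk[a,b,c,u,v,w]$ and $I=I_F$. The cubic is invariant under the permutations of the pairs $(a,u)$, $(b,v)$, $(c,w)$, which we call symmetries. The contractions $a\circ F=BC+tU^2$, $u\circ F=t(AU+VW)$ and the four symmetric ones involve disjoint sets of monomials. So $F$ is concise and $\dim S/I=14$.

\smallskip
\emph{Generators.} The ideal $I$ contains the fifteen quadrics
\begin{equation}\label{eq-quadrics}
\begin{gathered}
a^2,\quad b^2,\quad c^2,\quad av,\quad aw,\quad bu,\quad bw,\quad cu,\quad cv,\\
u^2-tbc,\quad v^2-tac,\quad w^2-tab,\quad vw-au,\quad uw-bv,\quad uv-cw.
\end{gathered}
\end{equation}
Call the first monomial of each of them \emph{leading}. The other six quadratic monomials are
\[
ab,\quad ac,\quad bc,\quad au,\quad bv,\quad cw.
\]
We regard them as the edges of a graph on the variables, a triangle with a leaf attached at each vertex. The \emph{weight} of a monomial is its degree in $u,v,w$. In each binomial of \eqref{eq-quadrics} the leading monomial has the greater weight. By induction on the weight, the quotient of $S$ by these quadrics is spanned by the monomials with no leading divisor. These are $1$, the six variables, the six edges and $abc$. There are $14$ of them, so the quadrics generate $I$.

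\smallskip
\emph{Tangent vectors of degree $-1$.} The values of the six partial derivatives on $av$, $bw$, $cu$ show that they are independent. By Lemma~\ref{duality}, they form a basis of $T(I)_{-1}$ provided that the space
\[
N=I_2^2+\langle abcu,\ abcv,\ abcw,\ auvw,\ buvw,\ cuvw\rangle
\]
is all of $S_4$. Suppose not, and let $\mu\notin N$ be a quartic monomial of least weight.

The monomial $\mu$ is not a product of two leading monomials, since otherwise the product of the two corresponding quadrics would express it modulo $I_2^2$ by monomials of lower weight. So each of the three ways of splitting the four factors of $\mu$ into two pairs contains an edge. Three pairs from a four-element set, one from each splitting, either form a triangle or have a common element. Hence either $abc$ divides $\mu$, or one factor of $\mu$ is adjacent to the other three. Up to symmetry, and since $abcu\in N$, this leaves
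\[
\mu\in\{a^3u,\ a^3b,\ a^2bv,\ abv^2,\ bv^3,\ a^2bc\}.
\]
We show that all six lie in $N$. Write $\equiv$ for congruence modulo $I_2^2$. Multiplying a quadric in \eqref{eq-quadrics} by one of the nine monomials in its first row, we get
\begin{align*}
&a^3u\equiv a^2vw=(av)(aw)\equiv0, && t\,a^3b\equiv a^2w^2=(aw)^2\equiv0,\\
&a^2bv\equiv a^2uw\equiv avw^2\equiv t\,a^2bv, && abv^2\equiv auvw\equiv acw^2,\\
&cvw^2\equiv t\,abcv\equiv au^2v, && a^2u^2\equiv t\,a^2bc,\qquad acuw=(aw)(cu)\equiv0.
\end{align*}
As $t\neq0,1$, the first two rows put $a^3u$, $a^3b$, $a^2bv$ and $abv^2$ in $N$. For the last two monomials, the same congruences give
\begin{align*}
0&\equiv(vw-au)(uv-cw)-(v^2-tac)(uw-bv)\\
&=bv^3-cvw^2-au^2v+(1+t)\,acuw-t\,abcv\ \equiv\ bv^3-3t\,abcv,\\[3pt]
0&\equiv(v^2-tac)(w^2-tab)-(vw-au)^2\\
&=t^2a^2bc-t\,abv^2-t\,acw^2+2\,auvw-a^2u^2\ \equiv\ (t-1)(t\,a^2bc-2\,auvw).
\end{align*}
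So $bv^3$ and $a^2bc$ lie in $N$ as well. This contradiction proves that $N=S_4$.

\smallskip
\emph{Tangent vectors of lower degree.} Since $I$ is generated by quadrics, $T(I)_{<-2}=0$. Suppose that $\psi\in T(I)_{-2}$ is non-zero, so that it maps $I_2$ onto $\kk$. The map $S_1\to T(I)_{-1}$, $\ell\mapsto\ell\psi$, is then injective, and it is bijective because both spaces have dimension six. So every element of $T(I)_{-1}$ maps $I_2$ into a line. But $\partial/\partial a$ sends $av$ and $aw$ to $v$ and $w$. Hence $T(I)_{-2}=0$.
\end{proof}

\begin{cor}\label{main}
For all $n\geq12$ and $m\geq26$, the scheme $\HG{m}{n}$ is non-reduced.
\end{cor}

\begin{proof}
For $(m,n)=(26,12)$, apply Theorem~\ref{sum} to two copies of the cubic from Proposition~\ref{example}. Now let $[Z]$ be a non-reduced point of $\HG{m}{n}$. We show that both $m$ and $n$ can be increased by one.

Take a point $p\in\A^n\setminus Z$. An infinitesimal deformation of $Z\sqcup\{p\}$ is a pair of deformations of $Z$ and of $p$. So taking the union defines an \'etale map from a neighbourhood of $([Z],p)$ in $\HG{m}{n}\times\A^n$ to $\HG{m+1}{n}$, and the latter is non-reduced.

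The subschemes of $\A^{n+1}$ on which the projection to $\A^n$ is a closed embedding are the graphs of functions on subschemes of $\A^n$, and the same holds in families. They form an open subscheme of $\HG{m}{n+1}$ which is a vector bundle of rank $m$ over $\HG{m}{n}$. So $\HG{m}{n+1}$ is non-reduced too.
\end{proof}

\end{document}
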